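# Hypergeometric representations for arbitrary parameters from one Cauchy integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp and López showed that, for arbitrary parameters, each of ${}_{p+1}F_p$, ${}_pF_p$ and ${}_{p-1}F_p$ is a Taylor polynomial plus a Stieltjes, Laplace or cosine transform of a Meijer $G$-function. For real parameters this density is nonnegative once the polynomial is long enough. We give a short proof of the whole theorem, starting from the definition of $G$. We apply Cauchy's formula for the $m$-th derivative of a gamma quotient outside the loop that defines $G$. The case $m=0$ gives the representations, and the limit $m\to\infty$ gives nonnegativity.

## 1. The theorem

For a vector $\mathbf a$, write $\Gamma(\mathbf a)=\prod_j\Gamma(a_j)$ and $(\mathbf a)_k=\prod_j(a_j)_k$. Inequalities and addition of a scalar are understood entrywise. The regularized hypergeometric series is

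$$
\frac{F(\mathbf a;\mathbf b;z)}{\Gamma(\mathbf b)}=\sum_{k\ge0}c_kz^k,\qquad c_k=\frac{(\mathbf a)_k}{\Gamma(\mathbf b+k)\,k!}.
$$

It makes sense for every $\mathbf b$. For $\alpha,\beta\in\mathbb C^q$ put

$$
R(s)=\frac{\Gamma(\alpha+s)}{\Gamma(\beta+s)},\qquad
\lambda=\sum_{j=1}^q(\beta_j-\alpha_j),\qquad
v(t)=\sum_{j=1}^q\bigl(t^{\alpha_j}-t^{\beta_j}\bigr).
$$

After the shift $s\mapsto s+1$, the definition of Meijer's function reads

$$
g(t):=G^{q,0}_{q,q}\!\left(t\,\middle|\,\begin{matrix}\beta-1\\ \alpha-1\end{matrix}\right)
=\frac1{2\pi i}\int_LR(s)\,t^{-s-1}\,ds,\qquad 0<t<1. \tag{1}
$$

Here $L$ is a loop in a horizontal strip that begins and ends at $-\infty$ and encircles the poles of $\Gamma(\alpha+s)$ counterclockwise.

For positive vectors, *weak supermajorization* $\beta\prec^W\alpha$ means that, after both vectors are sorted increasingly,

$$
S_k:=\sum_{j\le k}(\beta_j-\alpha_j)\ge0\qquad(1\le k\le q).
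$$

Now let $\mathbf b\in\mathbb C^p$, $n\in\mathbb N_0$, $q=p+1$ and $\beta=(\mathbf b+n,\,n+1)$. With $\psi=\sum b_j-\sum a_j$, consider two cases.

| Case | $\mathbf a$ | $\alpha$ | $\lambda$ | name of $g$ |
|---|---|---|---|---|
| I | $\mathbf a\in\mathbb C^p$ | $(\mathbf a+n,\,1)$ | $\psi+n$ | $\widetilde G_n$ |
| II | $\mathbf a\in\mathbb C^{p-1}$ | $(\mathbf a+n,\,\tfrac12,\,1)$ | $\psi+2n-\tfrac12$ | $\widehat G_n$ |

Call $n$ *admissible* if $\Re\mathbf a+n>0$ and $\Re\lambda>0$. The following is the main representation theorem of Karp and López [7, §4.1, Theorem 11], together with the remark that follows it there.

**Theorem.**

**(a)** *In Case I, for every admissible $n$,*

$$
\frac{{}_{p+1}F_p(\sigma,\mathbf a;\mathbf b;-z)}{\Gamma(\mathbf b)}
=\sum_{k=0}^{n-1}(\sigma)_kc_k(-z)^k
+\frac{(\sigma)_n(-z)^n}{\Gamma(\mathbf a)}\int_0^1\frac{\widetilde G_n(t)\,dt}{(1+zt)^{\sigma+n}} \tag{2}
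$$

*for all $\sigma\in\mathbb C$ and $z\in\mathbb C\setminus(-\infty,-1]$. For all $z\in\mathbb C$,*

$$
\frac{{}_pF_p(\mathbf a;\mathbf b;-z)}{\Gamma(\mathbf b)}
=\sum_{k=0}^{n-1}c_k(-z)^k
+\frac{(-z)^n}{\Gamma(\mathbf a)}\int_0^1e^{-zt}\,\widetilde G_n(t)\,dt. \tag{3}
$$

**(b)** *In Case II, for every admissible $n$ and all $z\in\mathbb C$,*

$$
\frac{{}_{p-1}F_p(\mathbf a;\mathbf b;-z)}{\Gamma(\mathbf b)}
=\sum_{k=0}^{n-1}c_k(-z)^k
+\frac{(-z)^n}{\sqrt\pi\,\Gamma(\mathbf a)}\int_0^1\cos(2\sqrt{zt})\,\widehat G_n(t)\,dt. \tag{4}
$$

**(c)** *Let $\mathbf a,\mathbf b$ be real. In either case, the density $g$ is nonnegative on $(0,1)$ if $\beta\prec^W\alpha$, and more generally if $\alpha>0$ and $v\ge0$ on $(0,1]$. Every sufficiently large $n$ is admissible and gives $\beta\prec^W\alpha$.*

## 2. Earlier proofs and what is new

**The representations.** For $n=0$ and $b_j>a_j>0$, representations of this type are due to Kiryakova [11]. Karp and Prilepkina [8, Theorem 2] and Karp [6, Theorem 1] obtained the full complex range for $n=0$. Karp and López apply those results to the tail of the series.

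These proofs use four properties of $G$:

- the formula for its Mellin transform;
- its vanishing for $t>1$;
- its asymptotics at $0$, which involve logarithms when poles coincide;
- its behaviour at the singular point $1$, described by Nørlund [12].

The most economical earlier derivation of the moment formula that I know is [9, Theorem 6], written for Fox's $H$-function with real parameters. It splits $R$ into a leading term and a remainder. It then inverts the leading term by a known Fourier integral, applies the Mellin inversion theorem to the remainder, and finds the support by a separate contour argument.

**Nonnegativity.** This is proved in [8, Lemma 2] and [6, Theorem 2]. Both proofs start from the complete monotonicity of $R$, due to Alzer [1, Theorem 10] and Grinshpan and Ismail [5, Lemma 2.1]. They obtain a positive measure from Hausdorff's or Bernstein's representation theorem, and identify it with $G$ by the Mellin formula and a uniqueness theorem. The case $\lambda=0$ takes a further limit.

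**What is new.** The contribution is the proof: one identity, (5) below, replaces this machinery.

| Conclusion | Earlier tools | Here |
|---|---|---|
| Integrability and moments of $g$ | Mellin inversion and the support theorem, with endpoint asymptotics or a splitting of $R$ | (5) with $m=0$, and Fubini |
| $g\ge0$ from the signs of $R^{(m)}$ | Bernstein's or Hausdorff's theorem, uniqueness, and a limit for $\lambda=0$ | (5) with $m\to\infty$, and dominated convergence |

No property of $G$ other than (1) is used. All integrals converge absolutely, and coinciding or cancelling poles need no special treatment.

The individual devices are classical. Combining Fubini's theorem with Cauchy's formula is standard for holomorphic Laplace transforms [2, §2.6]. The limit $m\to\infty$ is Post's inversion formula [13], which on the loop has the very short proof given below. The reflection estimate also appears in [10, proof of Theorem 2]. The digamma computation is that of [1, 5], and the summation by parts in §4 is the usual proof of Tomić's majorization inequality. All of these steps are proved here.

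We quote only three facts about the gamma function [3, 5.11.12, 5.5.3, 5.9.16].

- **Stirling:** $\Gamma(s+a)/\Gamma(s+b)\sim s^{a-b}$ as $s\to\infty$, uniformly for $\Re s\ge0$ and bounded $a,b$.
- **Reflection:** $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$.
- **Digamma integral:** $\displaystyle\frac{\Gamma'(y)}{\Gamma(y)}=-\gamma+\int_0^1\frac{1-u^{y-1}}{1-u}\,du$ for $y>0$.

## 3. One Cauchy integral

Throughout this section, $\alpha,\beta\in\mathbb C^q$ are arbitrary subject to $\Re\alpha>0$. Choose $0<\varepsilon<\min_j\Re\alpha_j$ and $h>\max_j|\Im\alpha_j|$. The half-strip

$$
H=\{s:\ \Re s<-\varepsilon,\ |\Im s|<h\}
$$

contains all poles of $\Gamma(\alpha+s)$. We take $L=\partial H$, oriented counterclockwise.

**Lemma 1.** *We have $R(s)=O(|s|^{-\Re\lambda})$ as $s\to\infty$ outside $H$. If $w\ge0$, $m\in\mathbb N_0$ and $m+\Re\lambda>0$, then*

$$
\boxed{\ \frac1{2\pi i}\int_L\frac{R(s)\,ds}{(w-s)^{m+1}}=\frac{(-1)^mR^{(m)}(w)}{m!}.\ } \tag{5}
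$$

*Proof.* For $\Re s\ge0$ the bound follows from Stirling's formula. Every other large $s\notin H$ has $\Re s<0$ and $|\Im s|\ge h$. There we use reflection:

$$
R(s)=\frac{\Gamma(1-\beta-s)}{\Gamma(1-\alpha-s)}\prod_{j=1}^q\frac{\sin\pi(s+\beta_j)}{\sin\pi(s+\alpha_j)}.
$$

The first factor is $O(|s|^{-\Re\lambda})$ by Stirling's formula at $-s$. The sine quotients are bounded, because $\sinh|\Im\zeta|\le|\sin\zeta|\le\cosh\Im\zeta$ and $h>|\Im\alpha_j|$.

Now apply Cauchy's formula for $R^{(m)}(w)$ to the region $\{|s|<r\}\setminus\overline H$. Its boundary consists of a circular arc and a part of $L$ traversed backwards. The arc contributes $O(r^{-m-\Re\lambda})$, so letting $r\to\infty$ gives (5). ∎

In particular, (1) converges absolutely for every $\lambda$, since $t^{-s}$ decays exponentially along $L$.

**Lemma 2 (the case $m=0$).** *If $\Re\lambda>0$, then $g\in L^1(0,1)$ and*

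$$
\int_0^1t^kg(t)\,dt=R(k)\qquad(k\in\mathbb N_0).
$$

*Proof.* On $L$ we have $\Re s\le-\varepsilon$, and $|\Re s|\sim|s|$ at infinity. Hence, by Lemma 1,

$$
\int_L\int_0^1\bigl|R(s)\,t^{k-s-1}\bigr|\,dt\,|ds|=\int_L\frac{|R(s)|}{k+|\Re s|}\,|ds|<\infty .
$$

Taking $k=0$ shows that $g$ is integrable. Fubini's theorem and (5) then give

$$
\int_0^1t^kg(t)\,dt=\frac1{2\pi i}\int_L\frac{R(s)}{k-s}\,ds=R(k).\qquad∎
$$

**Lemma 3 (the limit $m\to\infty$).** *If $\alpha,\beta$ are real and $v\ge0$ on $(0,1]$, then $g\ge0$ on $(0,1)$.*

*Proof.* Let $D=-d/dw$ and $w>w_0:=\max(0,-\beta_1,\dots,-\beta_q)$. Then $R(w)>0$, and the digamma integral gives

$$
DR=KR,\qquad K(w)=\int_0^1u^{w-1}\frac{v(u)}{1-u}\,du .
$$

Applying $D$ multiplies the integrand by $\log(1/u)$, so $D^jK\ge0$ for all $j$. By Leibniz's rule, $D^{m+1}R=\sum_j\binom mj(D^jK)(D^{m-j}R)$. Induction therefore gives $D^mR\ge0$ on $(w_0,\infty)$ for all $m$.

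Since $v(1)=0$ and $v\ge0$, we have $\lambda=-v'(1)\ge0$. Thus $R$ is bounded on $L$, and (5) holds for all $m\ge1$. Fix $t=e^{-x}$ with $x>0$. Put $w=m/x$ in (5) and multiply by $w^{m+1}$. For all large $m$ we obtain

$$
\frac1{2\pi i}\int_LR(s)\Bigl(1-\frac{sx}m\Bigr)^{-m-1}ds\ \ge\ 0. \tag{6}
$$

As $m\to\infty$, the integrand tends to $R(s)e^{sx}=R(s)t^{-s}$. On $L$, the binomial theorem gives

$$
\Bigl|1-\frac{sx}m\Bigr|^{m+1}\ge\Bigl(1+\frac{x|\Re s|}m\Bigr)^{m+1}\ge\frac{x^2|\Re s|^2}2,
$$

and $|\Re s|^{-2}$ is integrable on $L$. By dominated convergence, the left side of (6) tends to $t\,g(t)$. Hence $g(t)\ge0$. ∎

## 4. Proof of the theorem

**Parts (a) and (b).** For admissible $n$, Lemma 2 applies. In Case I,

$$
R(k)=\frac{\Gamma(\mathbf a+n+k)\,k!}{\Gamma(\mathbf b+n+k)\,(n+k)!},
$$

and in Case II there is the additional factor $\Gamma(k+\frac12)=\sqrt\pi\,(\frac12)_k$. Therefore, in the respective cases,

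$$
\frac1{\Gamma(\mathbf a)}\int_0^1\frac{t^k}{k!}\,\widetilde G_n(t)\,dt=c_{n+k},
\qquad
\frac1{\sqrt\pi\,\Gamma(\mathbf a)}\int_0^1\frac{t^k}{(\frac12)_k\,k!}\,\widehat G_n(t)\,dt=c_{n+k}. \tag{7}
$$

If some $a_j$ is a nonpositive integer, both sides vanish, because $a_j+n>0$.

The series

$$
(1+zt)^{-\sigma-n}=\sum_k(\sigma+n)_k\frac{(-zt)^k}{k!},\qquad
e^{-zt}=\sum_k\frac{(-zt)^k}{k!},\qquad
\cos(2\sqrt{zt})=\sum_k\frac{(-zt)^k}{(\frac12)_k\,k!}
$$

converge uniformly for $t\in[0,1]$, the first when $|z|<1$ and the others for all $z$. Integrate them term by term, using (7) and $(\sigma)_n(\sigma+n)_k=(\sigma)_{n+k}$. The last terms of (2), (3) and (4) become exactly the tails, from index $n$ on, of the series on the left.

This proves (3) and (4), and proves (2) for $|z|<1$. The right side of (2) is holomorphic in $\mathbb C\setminus(-\infty,-1]$, since $\widetilde G_n\in L^1$ and $1+zt\notin(-\infty,0]$ there. So (2) holds on that whole domain by analytic continuation.

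**Part (c).** The assertion under $v\ge0$ is Lemma 3. Suppose that $\beta\prec^W\alpha$, sort both vectors increasingly, and let $0<t<1$. The tangent line inequality for the convex function $y\mapsto t^y$, followed by summation by parts, gives

$$
\frac{v(t)}{\log(1/t)}\ge\sum_{j=1}^q(\beta_j-\alpha_j)\,t^{\beta_j}
=S_q\,t^{\beta_q}+\sum_{k<q}S_k\bigl(t^{\beta_k}-t^{\beta_{k+1}}\bigr)\ge0 .
$$

So Lemma 3 applies again.

Finally, let $M\ge1$ bound all $|a_j|$ and $|b_j|$, and take any

$$
n>2(p+1)M.
$$

Then $\alpha,\beta>0$, and every entry of $\beta$ is at least $n-M$. In both cases one entry of $\alpha$ equals $1\le M$, and all its entries are at most $n+M$. Hence

$$
S_k\ge k(n-M)-M-(k-1)(n+M)=n-2kM>0\qquad(1\le k\le p+1).
$$

Thus $\beta\prec^W\alpha$. Also $\lambda=S_{p+1}>0$, so $n$ is admissible. ∎

## 5. Two companion results

The proof of the theorem is complete. The same lemmas also give the regularization theorems and the zero-excess limit theorem of [7].

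**Corollary 1** ([7, Theorems 12 and 13]). *In Case I, suppose that no $b_j$ is a nonpositive integer. For admissible $n$, the functional*

$$
\Lambda\varphi=\sum_{k=0}^{n-1}\frac{(\mathbf a)_k}{(\mathbf b)_k\,k!}\,\varphi^{(k)}(0)
+\frac{\Gamma(\mathbf b)}{\Gamma(\mathbf a)}\int_0^1\widetilde G_n(t)\,\varphi^{(n)}(t)\,dt
$$

*is continuous on $C^\infty[0,1]$ and independent of $n$. For $z$ as in the theorem, it sends $(1+zt)^{-\sigma}$ to ${}_{p+1}F_p(\sigma,\mathbf a;\mathbf b;-z)$ and $e^{-zt}$ to ${}_pF_p(\mathbf a;\mathbf b;-z)$. If $a_p=\frac12$, it sends $\cos(2\sqrt{zt})$ to ${}_{p-1}F_p(a_1,\dots,a_{p-1};\mathbf b;-z)$.*

*Proof.* Since $\widetilde G_n\in L^1$, the functional is continuous in the $C^n$ norm. We have $\Lambda t^k=(\mathbf a)_k/(\mathbf b)_k$, directly for $k<n$ and by (7) for $k\ge n$. Polynomials are dense in each $C^N[0,1]$, so $\Lambda$ does not depend on $n$. The first two evaluations are (2) and (3). The third follows by applying $\Lambda$ termwise to the cosine series, which converges in $C^n[0,1]$. ∎

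**Corollary 2** ([7, Theorem 1]; for $q\le2$ see [4, 8]). *Let real pairs $(\alpha,\beta)$ with $\alpha>0$, $v\ge0$ and $\lambda>0$ tend to $(\alpha^*,\beta^*)$, where $\alpha^*>0$ and $\lambda^*=0$. Then $g(t)\,dt$ converges weakly on $[0,1]$ to $g^*(t)\,dt+\delta_1$, where $\delta_1$ is the unit mass at $1$.*

*Proof.* One loop $L$ serves for all nearby parameters, and the proof of Lemma 1 bounds $R$ on $L$ uniformly in them. For $0<\tau<1$, dominated convergence gives

$$
\int_0^\tau|g-g^*|\,dt\le\frac1{2\pi}\int_L|R(s)-R^*(s)|\,\frac{\tau^{|\Re s|}}{|\Re s|}\,|ds|\longrightarrow0 .
$$

By Lemmas 2 and 3, the measures $g\,dt$ are nonnegative and have bounded masses $R(0)$, so they form a weakly precompact family. Any limit point $\mu$ equals $g^*dt$ on $[0,1)$ and has moments $R^*(k)$. Hence $\mu(\{1\})=\lim_{k\to\infty}R^*(k)=1$, by Stirling's formula. This determines $\mu$. ∎

Dividing by the total mass $R(0)=\Gamma(\alpha)/\Gamma(\beta)$ gives the statement for probability measures in [7].

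## References

1. H. Alzer, *On some inequalities for the gamma and psi functions*, Math. Comp. 66 (1997), 373–389.
2. W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, *Vector-valued Laplace Transforms and Cauchy Problems*, 2nd ed., Birkhäuser, 2011.
3. *NIST Digital Library of Mathematical Functions*, Chapter 5.
4. D. Dufresne, *G distributions and the beta-gamma algebra*, Electron. J. Probab. 15 (2010), 2163–2199.
5. A. Z. Grinshpan and M. E. H. Ismail, *Completely monotonic functions involving the gamma and q-gamma functions*, Proc. Amer. Math. Soc. 134 (2006), 1153–1160.
6. D. Karp, *Representations and inequalities for generalized hypergeometric functions*, J. Math. Sci. 207 (2015); arXiv:1409.3071.
7. D. B. Karp and J. L. López, *Representations of hypergeometric functions for arbitrary parameter values and their use*, arXiv:1609.02340.
8. D. Karp and E. Prilepkina, *Hypergeometric functions as generalized Stieltjes transforms*, J. Math. Anal. Appl. 393 (2012); arXiv:1112.5769.
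9. D. Karp and E. Prilepkina, *Completely monotonic gamma ratio and infinitely divisible H-function of Fox*, Comput. Methods Funct. Theory 16 (2016); arXiv:1501.05388.
10. D. Karp and E. Prilepkina, *Some new facts concerning the delta neutral H function of Fox*, arXiv:1511.06612.
11. V. Kiryakova, *Generalized Fractional Calculus and Applications*, Longman, 1994, Chapter 4.
12. N. E. Nørlund, *Hypergeometric functions*, Acta Math. 94 (1955), 289–349.
13. E. L. Post, *Generalized differentiation*, Trans. Amer. Math. Soc. 32 (1930), 723–781.

Theorem numbers in [6]–[10] refer to the arXiv versions.
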